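\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\SC}{\mathcal{SC}}
\newcommand{\SCvor}{\mathcal{SC}^{\mathrm{vor}}}
\newcommand{\hsc}{\mathbf{sc}}
\newcommand{\hscvor}{\mathbf{sc}^{\mathrm{vor}}}
\newcommand{\Lie}{\mathcal{L}ie}
\newcommand{\Com}{\mathcal{C}om}
\newcommand{\Ass}{\mathcal{A}ss}
\newcommand{\Ger}{\mathcal{G}er}
\newcommand{\cl}{\mathfrak c}
\newcommand{\op}{\mathfrak o}
\newcommand{\ide}{\mathrm{id}}
\DeclareMathOperator{\gr}{gr}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{On the bar construction of the homology of the Swiss-cheese operad}
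\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoefel and Livernet established the Koszul property for the homology of the Swiss-cheese
operad. We give a short proof, in which one filtration of the bar construction settles both
Voronov's and Kontsevich's version of the operad. The same filtration shows that, for
compactified configurations in the upper half plane, the second sheet of the stratification
spectral sequence lies in a single row. The collapse of this spectral sequence and the operad
structure of its second sheet follow.
\end{abstract}
\maketitle

\section{Introduction}

A quadratic operad is {\it Koszul} when the homology of its bar construction is carried by the
trees whose vertices are all decorated by generators. An operad with quadratic and linear
relations is Koszul, in the sense of G\'alvez-Carrillo, Tonks and Vallette \cite{GTV12}, when
its presentation meets two consistency conditions and erasing the linear terms leaves a Koszul
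quadratic operad. The property is usually verified indirectly, by rewriting or by distributive
laws. For the homology of the Swiss-cheese operad it turns out to be easier to look at the bar
construction itself.

Let $\hscvor$ be the homology of Voronov's Swiss-cheese operad \cite{Voronov99}, and $\hsc$
that of Kontsevich's version \cite{Kontse99}, in which an operation with open output need not
have an open input. Our subject is the following result of Hoefel and Livernet
\cite[Theorems 3.1.5 and 3.2.6]{HoeLiv13}.

\begin{mainthm}
The quadratic operad $\hscvor$ and the quadratic-linear operad $\hsc$ are Koszul.
\end{mainthm}

The proof in \cite{HoeLiv13}, the only one known to us, has three stages. The Koszul dual of
$\hscvor$ is computed. A rewriting system for it is shown to be confluent, which requires
confluent systems for the associative and Gerstenhaber operads and six further critical
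monomials, three of them treated by Alm \cite{Alm11}. A distributive law then leads from
$\hscvor$ to the quadratic operad $q\hsc$ associated with $\hsc$. The zero-th homology had been
dealt with earlier in \cite{HoeLiv12}, and it also appears among the applications of the colored
Gr\"obner bases of Kharitonov and Khoroshkin \cite[Section 4.4]{KhaKho22}.

We replace the three stages by one observation. Call a vertex of a tree {\it mixed} if it has an
open output and a closed input, and cut the trees of the bar construction just below their mixed
vertices. A count of leaves gives a filtration which discards the contractions of the cut edges.
What remains is a sum of tensor products of the bar construction of $\Ass$ and of augmented bar
constructions, and in arities greater than one the latter are cones of isomorphisms. This is
Proposition \ref{P:cut}. It involves no Koszul dual operad, no monomial order or confluence
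check, and no distributive law. Like \cite{HoeLiv13}, we take as known the Cohen--Voronov
computation of the homology, and the Koszul property of $\Ass$ and $\Ger$.

The application in \cite{HoeLiv13} becomes shorter as well. Hoefel and Livernet deduce that the
spectral sequence of Kontsevich's compactification collapses at the second sheet, which answers a
question of Voronov, and they determine the operad $E^2$. To do so they compute the homology of
the dg operad $\hsc^!$, by means of a further distributive law and a theorem of
\cite{HoeLiv12}, and compare dimensions. Here Proposition \ref{P:cut} shows that the open part
of $E^2$ lies in one row, and both statements follow. The presentations of the Koszul dual
operads found in \cite{HoeLiv13} are neither used nor derived again.

Several ingredients are borrowed. The generators and relations are those of \cite{HoeLiv13}, and
the description of the homology as a product is Voronov's. The idea of filtering a bar complex
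until it splits into elementary pieces goes back to Priddy \cite{Priddy70}; for operads it
underlies Hoffbeck's criterion \cite{Hoffbeck10} and the treatment of Markl's distributive laws
\cite{Markl96} in \cite[Section 8.6]{LodVal}. The acyclicity of the augmented bar construction is
classical \cite{GetJon94,Fr04,LodVal}. Our contribution is the choice of the filtration and its
use for the three operads $\hscvor$, $q\hsc$ and $\hsc$ at once.

\medskip
Section 2 fixes the conventions and states the classical results we rely on. Section 3 proves
the Theorem, including the presentations and the two consistency conditions. Section 4 treats the
spectral sequence.

\section{Preliminaries}

\subsection{On 2-colored operads}
The ground field $k$ has characteristic $0$, and operads are taken in graded vector spaces.
There are two colors, $\cl$ (closed) and $\op$ (open), and $\cP(n,m;x)$ is the space of
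operations with $n$ closed inputs, $m$ open inputs and output of color $x$. All our 2-colored
operads satisfy
\[
\cP(0,0;x)=0,\qquad \cP(1,0;\cl)=\cP(0,1;\op)=k,\qquad \cP(n,m;\cl)=0\ \text{ for } m>0.
\]
The components other than $\cP(1,0;\cl)$ and $\cP(0,1;\op)$ form the augmentation ideal
$\overline{\cP}$. We write $\cF(E)$ for the free operad on an $\mathbb S$-module $E$, and
$\cF^{(r)}(E)$ for its part of {\sl weight} $r$, spanned by the composites of $r$ generators.

\subsection{On the bar construction}
Trees have colored edges, labelled leaves at the top and a root at the bottom. Each vertex has
one output and at least one input. In particular, trees have no nontrivial automorphisms.

The {\sl bar construction} $B\cP$ is spanned by the trees whose vertices are decorated by
$\overline{\cP}$, including the trivial trees, which have no vertex. A decorated tree stands for
the graded tensor product of its decorations and of one symbol $s_e$ of degree $1$ for each edge
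$e$ which is the output of a vertex. The differential is $d=\sum_e d_e$, summed over the internal
edges, where $d_e$ deletes $s_e$, contracts $e$ and composes the decorations at its ends. All
signs come from the Koszul rule. The {\sl internal degree} of a tree is the sum of the degrees of
its decorations; when $\cP$ is quadratic, its {\sl weight} is the sum of their weights. The
differential preserves both, and lowers the number of vertices by one.

Let $\cQ$ be a one-colored operad with $\cQ(0)=0$ and $\cQ(1)=k$. Its {\sl augmented bar
construction} $K\cQ$ is spanned by the nontrivial trees whose lowest vertex is decorated by
$\cQ$, the identity being allowed, and whose other vertices are decorated by $\overline{\cQ}$.
Only internal edges carry a symbol $s_e$, and again $d=\sum_e d_e$. We include the proof of the
following standard fact.

\begin{lem}\label{L:cone}
One has $K\cQ(1)=k\,\ide$, and $K\cQ(n)$ is acyclic for $n\geq 2$.
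\end{lem}

\begin{proof}
The first claim holds because $\overline{\cQ}(1)=0$. For $n\geq2$, write $K\cQ(n)=K'\oplus K''$,
according to whether the lowest vertex is decorated by $\ide$ or by $\overline{\cQ}$. Then $K''$
is a subcomplex. The component $K'\to K''$ of $d$ contracts the only edge entering the lowest
vertex, so it is bijective. Thus $K\cQ(n)$ is the cone of an isomorphism.
\end{proof}

\subsection{On Koszul operads}
A quadratic operad $\cP$ is {\sl Koszul} if the homology of $B\cP$ is {\sl diagonal}, that is,
vanishes whenever the number of vertices differs from the weight. See
\cite[Sections 7.3 and 7.4]{LodVal} for the equivalence with the other usual definitions, and
\cite[Section 2]{HoeLiv12} for the colored setting.

Let $\Ass$ be the associative operad and $\Ger$ the Gerstenhaber operad. The latter is generated
by a commutative product $f_2$ of degree $0$ and a bracket $g_2$ of degree $1$. We write $R_{\Ass}$
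and $R_{\Ger}$ for their quadratic relations.

\begin{thm}[\cite{GinKap94,GetJon94,Markl96}]\label{T:classical}
The operads $\Ass$ and $\Ger$ are Koszul: the homology of $B\Ass(n)$ and of $B\Ger(n)$ is carried
by the trees with $n-1$ vertices, that is, by the binary trees.
\end{thm}

\begin{defn}[\cite{GTV12}]\label{D:ql}
Let $\cP=\cF(E)/(R)$ with $R\subset E\oplus\cF^{(2)}(E)$, and let $qR$ be the projection of $R$
to $\cF^{(2)}(E)$. Then $\cP$ is a {\sl Koszul quadratic-linear operad} if
\[
\text{(ql1)}\quad R\cap E=0,\qquad\qquad
\text{(ql2)}\quad (R\otimes E+E\otimes R)\cap\cF^{(2)}(E)\subset R\cap\cF^{(2)}(E),
\]
and the quadratic operad $q\cP=\cF(E)/(qR)$ is Koszul. Here $R\otimes E+E\otimes R$ is the
subspace of the ideal $(R)$ spanned by the partial composites of a relation and a generator.
\end{defn}

\subsection{The Swiss-cheese operads and their homology}
The closed part of the topological operad $\SC$ is the little disks operad. For $n+m>0$, a point
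of $\SC(n,m;\op)$ is a configuration, inside the upper unit half-disk, of $n$ little disks and of
$m$ little half-disks centered on the real axis. Removing the components $\SC(n,0;\op)$ leaves
Voronov's suboperad $\SCvor$. We set $\hsc=H_*(\SC)$ and $\hscvor=H_*(\SCvor)$.

Let $\Ger_+$ and $\Ass_+$ be obtained from $\Ger$ and $\Ass$ by adding a unit $1$ for the product
in arity $0$. Thus $\Ass_+(m)$ has as a basis the words using each of $m$ letters once, and $1$ is
the empty word. For $\gamma,\gamma'\in\Ger_+$ we abbreviate $f_2(\gamma,\gamma')$ to
$\gamma\gamma'$.

\begin{thm}[F. Cohen \cite{Cohen76}, A. Voronov \cite{Voronov99}]\label{T:CV}
The closed part of $\hsc$ is $\Ger$, and
\[
\hsc(n,m;\op)=\Ger_+(n)\otimes\Ass_+(m)\qquad (n+m>0).
\]
Composition at a closed input $i$ and at an open input $j$ is given by
\begin{equation}\label{E:comp}
(\gamma\otimes w)\circ_i\gamma'=(\gamma\circ_i\gamma')\otimes w,\qquad
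(\gamma\otimes w)\circ_j(\gamma'\otimes w')=\gamma\gamma'\otimes(w\circ_j w').
\end{equation}
\end{thm}

This form of the statement is in the proof of \cite[Theorem 3.3]{Voronov99}; see
\cite[Section 5.3.1]{Idrissi17} for the version which includes $m=0$. It comes from keeping only
the centers, which gives $n$ points in the plane and $m$ points on the line. The product
$\gamma\gamma'$ appears because translating the inserted half-disk downwards separates the
centers of its little disks from the other ones without collision.

\subsection{Generators and relations}
Following \cite{HoeLiv13}, put
\[
E_v=\langle f_2,g_2,e_{0,2},e_{1,1}\rangle,\qquad E=E_v\oplus\langle e_{1,0}\rangle .
\]
These are sub-$\mathbb S$-modules of $\hsc$, where $e_{0,2}\in\hsc(0,2;\op)$ is the associative
product, $e_{1,1}=\ide\otimes\ide\in\hsc(1,1;\op)$ and $e_{1,0}=\ide\otimes1\in\hsc(1,0;\op)$.
We name closed inputs $x,y$ and open inputs $a,b$, and write $xy$, $ab$, $\lambda(x,a)$ and
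$\iota(x)$ for $f_2$, $e_{0,2}$, $e_{1,1}$ and $e_{1,0}$. The letters only label inputs, so they
produce no signs.

The $\mathbb S$-module $R_v$ is generated by $R_{\Ger}$, $R_{\Ass}$ and
\begin{gather}
\lambda(x,\lambda(y,a))=\lambda(xy,a),\label{E:ll}\\
\lambda(x,a)\,b=\lambda(x,ab)=a\,\lambda(x,b).\label{E:ml}
\end{gather}
The $\mathbb S$-module $R$ is generated by $R_v$ and
\begin{gather}
\lambda(x,\iota(y))=\iota(xy),\label{E:li}\\
\iota(x)\,a=\lambda(x,a)=a\,\iota(x).\label{E:mi}
\end{gather}
To obtain $qR$, replace the middle term of \eqref{E:mi} by $0$.

\section{The Koszul property of $\hscvor$ and $\hsc$}
We first check that the relations above present the operads, and identify $q\hsc$. We then filter
the bar construction, and read off the Theorem.

\subsection{Description of the operad $q\hsc$}
Give $\hsc(n,0;\op)$ the weight $n$, and every other component $\hsc(n,m;x)$ the weight $n+m-1$.
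The generators have weight $1$. Weights add under partial composition, with one exception: when
an element of some $\hsc(n,0;\op)$ is inserted in an operation with at least two open inputs, the
weight of the result is one less than the sum. Hence the weight filters the operad $\hsc$. The
associated graded operad $\gr\hsc$ has the same components and the same compositions, except
that these {\sl exceptional} compositions are zero.

\begin{prop}\label{P:pres}
There are isomorphisms of operads
\[
\cF(E_v)/(R_v)\cong\hscvor,\qquad \cF(E)/(R)\cong\hsc,\qquad q\hsc=\cF(E)/(qR)\cong\gr\hsc,
\]
and $R$ satisfies \emph{(ql1)} and \emph{(ql2)}.
\end{prop}

\begin{proof}
By \eqref{E:comp} the relations hold in the respective targets. This gives three morphisms, each
of which is the identity of $\Ger$ on the closed part. In each source, consider the span $N$ of
the operations
\[
w,\qquad \lambda(\gamma,w),\qquad \iota(\gamma)\qquad\qquad(\gamma\in\Ger,\ w\in\Ass),
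\]
the last kind being omitted in the first case. By \eqref{E:ll} and \eqref{E:li}, $N$ is stable
under $\lambda(\gamma,-)$. It is then stable under products: relation \eqref{E:mi}, or its
quadratic part, removes a factor $\iota(\gamma)$, and \eqref{E:ml} moves $\lambda$ out of a
product. Hence $N$ is the whole open part. The operations displayed are sent to $1\otimes w$,
$\gamma\otimes w$ and $\gamma\otimes1$. So on each open component our morphism has a surjective
linear section, and is bijective.

Condition (ql1) holds because $E$ embeds in $\hsc$. For (ql2), let $z\in(R)\cap\cF^{(2)}(E)$. It
vanishes in $\hsc$, hence in $\gr\hsc$, so $z\in qR$ by the third isomorphism. Choose $r\in R$
with quadratic part $z$. Then $r-z$ lies in $E$ and vanishes in $\hsc$. Therefore $z=r\in R$.
\end{proof}

\subsection{Cutting below the mixed vertices}
Let $\cP$ be one of the operads $\hscvor$, $q\hsc$ and $\hsc$. The part of $B\cP$ with closed
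output is $B\Ger$. Let $B_\op\cP$ be the part with open output. It is finite dimensional in each
arity, since a path from a leaf to the root meets at most one unary vertex.

A vertex is {\sl mixed} if its output is open and at least one of its inputs is closed. Any other
vertex is {\sl monochrome}: its inputs all have the color of its output. Write $d=d'+d''$, where
$d'$ contracts the internal edges whose upper vertex is monochrome, and $d''$ those whose upper
vertex is mixed. For a vertex $v$ of a tree $T$, let $\ell(v)$ be the number of leaves of $T$
which do {\it not} lie above $v$, and set
\[
\Phi(T)=\sum_{v\text{ mixed}}\ell(v).
\]

\begin{prop}\label{P:cut}
The spans of the trees with $\Phi\leq t$ form a filtration of the complex $B_\op\cP$, whose
associated graded complex is $(B_\op\cP,d')$. Every homology class of $(B_\op\cP,d')$ is
represented by a combination of trees decorated only by $e_{0,2}$, $e_{1,1}$ and $e_{1,0}$.
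\end{prop}

\begin{proof}
Contract an edge with upper vertex $v$ and lower vertex $u$. The new vertex has the same value of
$\ell$ as $u$, and the other vertices are unaffected. If $v$ is monochrome, the new vertex is
mixed exactly when $u$ is, so $\Phi$ does not change. If $v$ is mixed, the new vertex is mixed.
Moreover $u$ has a second input, because $\overline{\cP}(0,1;\op)=0$, and so
$\ell(v)>\ell(u)\geq0$. Then $\Phi$ drops by $\ell(v)$ if $u$ is mixed, and by $\ell(v)-\ell(u)$
if it is not. Thus $d'$ preserves $\Phi$ and $d''$ lowers it, which proves the first assertion.

Now cut a tree just below each mixed vertex. The bottom piece is a tree, possibly trivial, all of
whose edges are open. Every other piece consists of one mixed vertex with one-colored trees,
possibly trivial, grafted on its inputs. Shrinking each piece, the bottom one included, to a
single vertex gives the {\sl skeleton} of the tree. The map $d'$ contracts exactly the edges
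internal to the pieces. Hence $(B_\op\cP,d')$ is a direct sum over skeletons, and each summand is
a tensor product with one factor for each vertex of the skeleton, namely the complex of all pieces
with the inputs of that vertex. These factors are as follows, $s$ being the symbol of the cut
edge.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|l|c|c|}
\hline
\text{piece}&\text{complex}&\text{homology}\\
\hline
\text{bottom, $m\geq1$ open inputs}&B\Ass(m)&\text{carried by binary trees}\\
\text{$n\geq1$ closed and $m\geq1$ open inputs}&s\,K\Ger(n)\otimes K\Ass(m)&
 k\,se_{1,1}\text{ if $n=m=1$, else }0\\
\text{$n\geq1$ closed inputs, no open input}&s\,K\Ger(n)&
 k\,se_{1,0}\text{ if $n=1$, else }0\\
\hline
\end{array}
\]
The last row does not occur for $\hscvor$. To check the middle column, note that the mixed vertex
carries an arbitrary element $\gamma\otimes w$ of $\Ger\otimes\Ass$, identities allowed, or an
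arbitrary $\gamma\otimes1$ in the last row. By \eqref{E:comp}, absorbing a closed vertex $\gamma'$
only replaces $\gamma$ by $\gamma\circ_i\gamma'$, and absorbing a monochrome open vertex
$1\otimes w'$ only replaces $w$ by $w\circ_jw'$. Neither composition is exceptional. So $\gamma$
with the closed trees above it is an element of $K\Ger$, and independently $w$ with the open trees
above it is an element of $K\Ass$.

The last column is given by Theorem \ref{T:classical} for $\Ass$ and by Lemma \ref{L:cone}. The
K\"unneth formula concludes the proof.
\end{proof}

For example, $B\hscvor(1,2;\op)$ contains four trees in which $a$ precedes $b$. The corolla and
the two-vertex tree $\lambda(x,ab)$ have $\Phi=0$ and cancel under $d'$. The two-vertex trees
$\lambda(x,a)b$ and $a\lambda(x,b)$ have $\Phi=1$ and survive.

\subsection{The operads $\hscvor$ and $\hsc$ are Koszul}
If the associated graded complex of a finitely filtered complex has no homology in some degree,
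then neither has the complex. We apply this to the filtration above, grading the bar construction
by the number of vertices.

\begin{thm}\label{T:main}
The quadratic operads $\hscvor$ and $q\hsc$ are Koszul, and $\hsc=\cF(E)/(R)$ is a Koszul
quadratic-linear operad.
\end{thm}

\begin{proof}
Let $\cP$ be $\hscvor$ or $q\hsc$. The closed part $B\Ger$ of $B\cP$ has diagonal homology by
Theorem \ref{T:classical}. The filtered complex $B_\op\cP$ splits according to arity and weight.
The homology of its associated graded complex is diagonal by Proposition \ref{P:cut}, because
$e_{0,2}$, $e_{1,1}$ and $e_{1,0}$ have weight $1$. Hence the homology of $B_\op\cP$ is diagonal,
and $\cP$ is Koszul. The remaining conditions of Definition \ref{D:ql} for $\hsc$ are in
Proposition \ref{P:pres}.
\end{proof}

For the spectral sequence we need the case $\cP=\hsc$ of Proposition \ref{P:cut}.

\begin{cor}\label{C:degree}
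The homology of $B_\op\hsc$ is concentrated in internal degree $0$.
\end{cor}

\begin{proof}
The filtered complex splits according to arity and internal degree, and $e_{0,2}$, $e_{1,1}$ and
$e_{1,0}$ have degree $0$.
\end{proof}

\section{On the stratification spectral sequence}
We now recover the two results of \cite[Section 4.2]{HoeLiv13}.

\subsection{On the sheet $E^1$}
We recall the setting from \cite{Kontse03,Voronov99,Hoefel09}. The compactified configuration
spaces $\overline{C(n)}$ of the plane and $\overline{C(n,m)}$ of the upper half plane are compact
orientable manifolds with corners, of dimensions $2n-3$ and $2n+m-2$. Together with two points
serving as identities, they form an operad whose homology is $\hsc$. Their faces are indexed by
the trees underlying $B\hsc$. The face $\overline C_T$, which may be disconnected, is the product
of the spaces attached to the vertices of $T$. It is embedded by operadic composition, and its
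codimension is the number of internal edges of $T$.

Let $F^p$ be the union of the faces of dimension at most $p$. Composition maps $F^p\times F^{p'}$
to $F^{p+p'}$, so this filtration gives a spectral sequence of operads $E^r(\SC)$ converging to
$\hsc$. By Lefschetz duality,
\[
E^1_{p,q}(\SC)=H_{p+q}(F^p,F^{p-1})\cong\bigoplus_{\dim\overline C_T=p}H^{-q}(\overline C_T),
\]
and $d^1$ is the signed sum of the restrictions to faces of codimension one. In this way
$E^1(\SC)$ is, up to suspensions, the cobar construction of the cohomology cooperad. We use this
known identification in the following form.

\begin{thm}[Getzler--Jones \cite{GetJon94}, Dolgushev {\cite[Theorem 6.7]{Dolgushev11}}]
\label{T:E1}
For a space $\overline{C(n)}$ or $\overline{C(n,m)}$ of dimension $D$, the term $E^1_{p,q}$ is
dual to the part of the corresponding component of $B\hsc$ with $D-p+1$ vertices and internal
degree $-q$. Under this duality, $d^1$ is the transpose of the bar differential.
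\end{thm}

\subsection{On the sheet $E^2$}
The closed case of the next statement is due to Getzler and Jones \cite{GetJon94}.

\begin{thm}\label{T:collapse}
The sheet $E^2(\SC)(n,0;\cl)$ lies in the column $p=n-1$, and $E^2(\SC)(n,m;\op)$ lies in the row
$q=0$. Consequently $E^2(\SC)=E^\infty(\SC)$.
\end{thm}

\begin{proof}
The identities lie in bidegree $(0,0)$. For the other components, apply Theorem \ref{T:E1}. In
the closed case, Theorem \ref{T:classical} forces $(2n-3)-p+1=n-1$. In the open case, Corollary
\ref{C:degree} forces $q=0$. For $r\geq2$ the differential $d^r$ has bidegree $(-r,r-1)$, so it
changes both the row and the column, and must vanish.
\end{proof}

Recall that $\Ger$ is, as an $\mathbb S$-module, the composite of $\Com$ with the suboperad
generated by $g_2$ \cite{Cohen76,Markl96}. In other words, $\Ger_+$ consists of the free graded
commutative products $\xi_1\cdots\xi_r$, $r\geq0$, of Lie polynomials in disjoint sets of inputs.
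In arity $n$ such a product has degree $n-r$.

\begin{prop}\label{P:E2}
The operad $E^2(\SC)$ is generated by $f_2$, $g_2$, $e_{0,2}$ and $e_{1,0}$, with the relations
$R_{\Ger}$, $R_{\Ass}$ and
\[
\iota(x)\,a=a\,\iota(x),\qquad \iota(xy)=0.
\]
It has the same underlying $\mathbb S$-module as $\hsc$, but the two operads are not isomorphic.
\end{prop}

\begin{proof}
By Theorem \ref{T:collapse}, $E^2(\SC)$ is the graded operad associated with the filtration which
the $F^p$ induce on $\hsc$, and this filtration has a single jump in each component and each
degree. Hence $E^2(\SC)=\hsc$ as an $\mathbb S$-module. A class with open output lies in the row
$0$, and a class of degree $j$ in $\Ger(n)$ lies in the row $j-n+1$. A partial composition in
$E^2(\SC)$ agrees with that of $\hsc$ when the row indices add up, and is zero otherwise. They fail
to add up only when a class of $\Ger(n)$ of degree less than $n-1$ is inserted in an operation
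with open output. In particular the stated relations hold in $E^2(\SC)$.

We thus get a morphism to $E^2(\SC)$ from the operad with the stated presentation, and it is the
identity of $\Ger$ on the closed part. The open part of its source is spanned by the operations
$\iota(\xi_1)\cdots\iota(\xi_r)\,w$, where the $\xi_i$ are Lie polynomials and $w\in\Ass_+$. Such
an operation is graded symmetric in the $\xi_i$, and it is sent to $\xi_1\cdots\xi_r\otimes w$. So
the morphism has a surjective linear section, and is bijective.

Finally, $e_{1,0}$ and $f_2$ span the degree $0$ parts of their components. Their composite is
zero in $E^2(\SC)$ and equals $f_2\otimes1\neq0$ in $\hsc$, so the operads are not isomorphic.
\end{proof}

\end{document}
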